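\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tf}{{\widetilde f}}
\newcommand{\hG}{{\widehat G}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\re}{\operatorname{Re}}

\title{A version of the non-abelian Saito duality for homotopy types of Milnor fibres}
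\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.~Ebeling and S.~M.~Gusein-Zade proved that the reduced equivariant Euler characteristics of the Milnor fibres of dual invertible polynomials with permutation symmetries are Saito dual up to sign, provided that a parity condition holds. Here we lift this duality from Burnside rings to spaces. The Milnor fibre has a natural open cover indexed by the monomials. We show that the spaces of equivariant flat line bundles on the intersections of its members glue to the Milnor fibre of the transpose, up to equivariant homotopy equivalence. No parity condition is needed, and the group may contain complex conjugation. We determine the exact range of this duality among invertible polynomials with arbitrary singularities and show that the cover cannot be omitted. We also obtain a duality between the homology groups of real Milnor fibres.
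\end{abstract}

\section{Introduction}
The mirror construction of P.~Berglund, T.~H\"ubsch and M.~Henningson \cite{BH1,BH2} pairs an invertible polynomial $f$ in $n$ variables with its transpose $\tf$. The groups $G_f$ and $G_\tf$ of their diagonal symmetries are dual finite abelian groups. W.~Ebeling and S.~M.~Gusein-Zade \cite{EG12} found that the reduced equivariant Euler characteristics of the Milnor fibres $V_f$ and $V_\tf$ are exchanged, up to sign, by the Saito duality. This duality replaces an orbit $G_f/H$ by $G_\tf/\widetilde H$, where $\widetilde H$ is the annihilator of $H$. In \cite{EG}, following a proposal of A.~Takahashi, they added a group $S$ of permutations of the variables. Their main theorem is the equation
\begin{equation}\label{eq:EG}
\ol\chi^{G_f\rtimes S}(V_f)=(-1)^nD^\rtimes\,\ol\chi^{G_\tf\rtimes S}(V_\tf)
\end{equation}
in the Burnside ring. It is proved under the parity condition PC, which asks that $\dim(\CC^n)^T\equiv n \bmod 2$ for all subgroups $T\subset S$. A refinement in the abelian case is given in \cite{EG15}, and orbifold invariants of the non-abelian pairs are studied in \cite{EG18,EG20,EG22}. These results compare invariants of the two Milnor fibres. They do not construct one fibre from the other.

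Here we give such a construction. For a $G$-space $Z$, let $D(Z)$ be the group of equivariant flat Hermitian line bundles on $Z$. On orbits, $D$ is the Saito duality. We cover $V_f$ by the $n$ open sets on which a given monomial has positive real part, apply $D$ to their intersections, and glue the results. Our main result (Theorem~\ref{thm:main}) states that this gives $V_\tf$ with its own cover, up to $(G_\tf\rtimes S)$-homotopy equivalence. Equation~(\ref{eq:EG}) follows by taking Euler characteristics, and PC enters only at that step (Corollary~\ref{cor:Euler}). The theorem also holds for groups containing complex conjugation, for which the Euler characteristics need not be dual even up to a unit.

We then determine how far the statement extends. For arbitrary, possibly non-isolated, singularities the construction gives a polyhedron in the sphere whose complement has the homotopy type of a Milnor fibre of $\tf$ (Theorem~\ref{thm:general}). We find all invertible polynomials whose dual is again a covered Milnor fibre. For sums of chains and loops with exponents at least $2$, we show that the duality, unlike~(\ref{eq:EG}), characterizes the transpose (Theorem~\ref{thm:converse}). On real points it yields isomorphisms of homology groups which exchange the signs of the coefficients with the characters of the symmetry group (Theorem~\ref{thm:real}). One might hope for a duality of equivariant homotopy types which makes no use of the cover. We show that there is none (Proposition~\ref{prop:nogo}).

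Our models of the Milnor fibre generalize F.~Pham's join \cite{Pham} for sums of powers. They are close to the skeleta of affine hypersurfaces constructed by H.~Ruddat, N.~Sibilla, D.~Treumann and E.~Zaslow \cite{RSTZ}; see also B.~Gammage \cite{Ga} for a symplectic study of $V_f$. The idea of building a mirror by replacing tori with their spaces of flat line bundles is due to A.~Strominger, S.-T.~Yau and E.~Zaslow \cite{SYZ}.

\section{Invertible polynomials and their partial symmetries}\label{sect:poly}
Let $N=\{1,\dots,n\}$, let $\ol I=N\setminus I$ for $I\subset N$, and let $\TT\subset\CC^*$ be the unit circle. By an \emph{invertible polynomial} we mean
$$
f(x)=\sum_{i\in N}y_i(x),\qquad y_i(x)=\prod_{j\in N}x_j^{E_{ij}},
$$
where $E=(E_{ij})$ is a matrix of non-negative integers with $\det E\neq0$. We assume nothing about the critical points of $f$. The Milnor fibre is $V_f=f^{-1}(1)$, and the transpose is
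$$
\tf(\xi)=\sum_{j\in N}\eta_j(\xi),\qquad \eta_j(\xi)=\prod_{i\in N}\xi_i^{E_{ij}}.
$$
The group $G_f$ is the kernel of the covering $y=(y_1,\dots,y_n):\TT^n\to\TT^n$. As the group of deck transformations it equals $\ZZ^n/E\ZZ^n$. An element $\xi\in G_\tf$ defines the character $k\mapsto\prod\xi_i^{k_i}$ of this group. This identifies $G_\tf$ with $G_f^*=\operatorname{Hom}(G_f,\TT)$.

Let $S$ be a group of triples $(\rho,\sigma,\kappa)\in S_n\times S_n\times\{1,c\}$ such that $E_{\rho(i)\sigma(j)}=E_{ij}$, where $c$ is complex conjugation. It acts on the variables $x_j$ through $(\sigma,\kappa)$ and on the variables $\xi_i$ through $(\rho,\kappa)$. The monomials $y_i$ are then permuted by $\rho$, and the monomials $\eta_j$ by $\sigma$, up to conjugation. The groups $\hG_f=G_f\rtimes S$ and $\hG_\tf=G_\tf\rtimes S$ act on $V_f$ and $V_\tf$.

\begin{definition}
The pair $(f,S)$ is \emph{standard} if $\rho=\sigma$ for all elements of $S$ and
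$$
y_i=x_i^{p_i}x_{i^+},\qquad p_i\ge1.
$$
Here $i\mapsto i^+\ne i$ is an injective map from a subset of $N$ to $N$, and the second factor is omitted if $i^+$ is not defined.
\end{definition}

In other words, $f$ is a Sebastiani--Thom sum of chains and loops in the sense of \cite{KS}, and the permutations in $S$ exchange isomorphic summands and rotate loops. The pairs treated in \cite{EG} are of this kind, with $\kappa=1$. If $(f,S)$ is standard, then so is $(\tf,S)$, with the map $i\mapsto i^+$ replaced by its inverse.

For $J\subset N$, let $v(J)$ be the set of indices of the variables which occur in the monomials $y_i$, $i\in J$. For $I\subset N$, let $m(I)=\{i:v(\{i\})\subset I\}$. We write $\widetilde v$ and $\widetilde m$ for the corresponding operations for $\tf$. Directly from the definitions,
\begin{equation}\label{eq:vm}
\ol{v(J)}=\widetilde m(\ol J),\qquad \ol{m(I)}=\widetilde v(\ol I).
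\end{equation}
If $v(J)\subset I$, we define the group of \emph{partial symmetries}
$$
G_f(I,J)=\{x\in\TT^I: y_i(x)=1\text{ for all }i\in J\}.
$$
It is a compact abelian group of dimension $|I|-|J|$. For $I'\subset I$ and $J'\subset J$ with $v(J')\subset I'$, forgetting coordinates gives a projection $G_f(I,J)\to G_f(I',J')$. In particular, $G_f=G_f(N,N)$ acts on all these groups by translations. The condition $v(J)\subset I$ says that $E_{ij}=0$ for $i\in J$ and $j\in\ol I$. It is therefore equivalent to $\widetilde v(\ol I)\subset\ol J$.

\section{Saito duality for cubes of spaces}\label{sect:cubes}
Let $G$ be a finite abelian group, let $S$ be a finite group acting on $G$ and on $N$, and let $\hG=G\rtimes S$. The stabilizer of $J\subset N$ in $S$ is denoted by $S^J$. Let $\Delta_J\subset\RR^n$ be the standard simplex with the set of vertices $J$.

\begin{definition}
A \emph{$\hG$-cube} $X$ consists of spaces $X_J$, $J\subset N$, with $X_\emptyset$ a point, of maps $X_J\to X_{J'}$ for $J'\subset J$ compatible with composition, and of an action of $\hG$ on $\bigsqcup X_J$ which commutes with these maps and satisfies $(g,s)X_J=X_{sJ}$. Its \emph{realization} is the $\hG$-space
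$$
|X|=\Big(\bigsqcup_{J\ne\emptyset}\Delta_J\times X_J\Big)\Big/\sim\,,
$$
where, for $t\in\Delta_{J'}\subset\Delta_J$, the point $(t,x)$ is identified with its image in $\Delta_{J'}\times X_{J'}$.
\end{definition}

An equivariant map of cubes $X\to Y$ is an \emph{equivalence} if each $X_J\to Y_J$ is a $(G\rtimes S^J)$-homotopy equivalence. We write $X\simeq Y$ if $X$ and $Y$ are connected by a chain of equivalences, and $X\cong Y$ if they are isomorphic. An open cover $\{U_i\}_{i\in N}$ of a $\hG$-manifold $U$ with $(g,s)U_i=U_{si}$ defines a cube with the terms $U_J=\bigcap_{i\in J}U_i$, $J\neq\emptyset$. The following facts are well known, cf.~\cite[\S4]{Se}.

\begin{lemma}\label{lem:glue}
An equivalence of cubes induces a $\hG$-homotopy equivalence of their realizations. If $X$ is the cube of an open cover of $U$, then the projection $|X|\to U$ is a $\hG$-homotopy equivalence.
\end{lemma}

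\begin{proof}
The realization is built by attaching, for $k=1,\dots,n$, the space $\bigsqcup_{|J|=k}\Delta_J\times X_J$ along $\bigsqcup_{|J|=k}\partial\Delta_J\times X_J$. The inclusion of the second space into the first is a $\hG$-cofibration. The first statement follows by induction from the gluing lemma.

For the second one, take a partition of unity $\varphi=(\varphi_i)$ subordinate to the cover and make it equivariant by averaging. Then $x\mapsto(\varphi(x),x)$ is an equivariant section of the projection. The linear homotopy in the coordinate $t$ deforms $|X|$ onto its image.
\end{proof}

For a $G$-space $Z$, let $H_1^G(Z)=H_1(EG\times_GZ;\ZZ)$ and let
$$
D(Z)=\operatorname{Hom}(H_1^G(Z),\TT)
$$
be its compact Pontryagin dual. For a manifold $Z$, this is the group of isomorphism classes of $G$-equivariant flat Hermitian line bundles. The functor $D$ is contravariant and homotopy invariant. The map $Z\to pt$ gives a homomorphism $G^*=D(pt)\to D(Z)$, through which $G^*$ acts on $D(Z)$. Since $H_1^G(G/H)=H$, one has
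\begin{equation}\label{eq:orbit}
D(G/H)=H^*=G^*/\widetilde H,\qquad \widetilde H=\{\alpha\in G^*:\alpha|_H=1\}.
\end{equation}

\begin{definition}
The \emph{Saito dual} of a $\hG$-cube $X$ is the $(G^*\rtimes S)$-cube $DX$ with
$$
(DX)_I=D(X_{\ol I})\quad\text{for }I\neq\emptyset.
$$
Its maps are induced by those of $X$, and $s\in S$ acts by $\alpha\mapsto\alpha\circ s_*^{-1}$.
\end{definition}

If $X\simeq Y$, then $DX\cong DY$, and this isomorphism respects the group structures of the terms.

\section{Equivariant homotopy type of the Milnor fibre}\label{sect:Milnor}
At each point of $V_f$ the monomials add up to $1$. Hence $V_f$ is covered by the open sets $\{\re y_i>0\}$. We denote the cube of this cover by $\cV^f$:
$$
\cV^f_J=\{x\in V_f:\re y_i(x)>0\text{ for all }i\in J\},\qquad J\ne\emptyset.
$$
The partial symmetries and their projections give two further $\hG_f$-cubes:
$$
\cB^f_J=G_f(v(J),J),\qquad \cP^f_I=G_f(I,m(I)).
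$$
The group $S$ acts on the index sets of $\cV^f$ and $\cB^f$ through $\rho$, and on that of $\cP^f$ through $\sigma$.

\begin{proposition}\label{prop:model}
One has $\cV^f\simeq\cB^f$. The inclusion of $V_f$ into
$$
W=\{x\in\CC^n: y_i(x)\notin(-\infty,0]\text{ for some }i\}
$$
is a $\hG_f$-homotopy equivalence. Both statements remain true if, for $i$ in an $S$-invariant set, $y_i$ is replaced by $-y_i$ in the definitions of $V_f$, $\cV^f$, $\cB^f$ and $W$.
\end{proposition}

\begin{proof}
The signs play no role in the argument. Let $\Omega=\CC\setminus(-\infty,0]$. For $J\ne\emptyset$ put
$$
W_J=\{x\in\CC^n:y_i(x)\in\Omega,\ i\in J\},\qquad C_J=\{x\in\CC^n:y_i(x)=1,\ i\in J\}.
$$
We have maps of cubes
\begin{equation}\label{eq:zigzag}
\cV^f_J\hookrightarrow W_J\hookleftarrow C_J\longrightarrow\cB^f_J,
\end{equation}
the last one being $x\mapsto(x_j/|x_j|)_{j\in v(J)}$. The sets $W_J$ form the cube of an open cover of $W$. By Lemma~\ref{lem:glue}, it suffices to show that the three maps are equivalences. All maps and homotopies below are $(G_f\rtimes S^J)$-equivariant.

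Polar coordinates identify $C_J$ with
$$
\cB^f_J\times\{u\in\RR^{v(J)}:(Eu)_i=0,\ i\in J\}\times\CC^{\ol{v(J)}},\qquad u_j=\log|x_j|.
$$
Contracting the two vector spaces shows that the third map is an equivalence.

For $w\in\CC^n$, let $w*x$ be the point with the coordinates $\exp((E^{-1}w)_j)\,x_j$. Then $y_i(w*x)=e^{w_i}y_i(x)$. This operation commutes with $G_f$. It is compatible with $S$, because $E^{-1}$ is real and intertwines $\rho$ and $\sigma$. For $z\in\Omega^J$, let $\log z\in\CC^J\subset\CC^n$ be the vector of principal logarithms. Then
$$
\Omega^J\times C_J\to W_J,\qquad (z,x)\mapsto(\log z)*x,
$$
is a homeomorphism. Since $\Omega$ is star-shaped about $1$, the second map in (\ref{eq:zigzag}) and the projection $\pi:W_J\to C_J$ are equivalences.

Let $r=\sum_{i\notin J}y_i$. In the coordinates $(z,x)$, the set $\cV^f_J$ is given by
$$
\re z_i>0\quad(i\in J),\qquad \sum_{i\in J}z_i=1-r(x).
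$$
Thus $\pi$ maps $\cV^f_J$ onto $C'_J=\{x\in C_J:\re r(x)<1\}$. This map has convex fibres and the section $z_i=(1-r(x))/|J|$, so it is an equivalence. Finally, consider the homotopy
$$
x\mapsto\big(-\tau\log(1+|r(x)|)\,\mathbf 1_{\ol J}\big)*x,\qquad 0\le\tau\le1,
$$
where $\mathbf 1_{\ol J}$ is the indicator vector of $\ol J$. It preserves $C_J$ and divides $r$ by $(1+|r|)^\tau$. Hence it preserves $C'_J$, and for $\tau=1$ it maps $C_J$ into $C'_J$. Therefore $C'_J\hookrightarrow C_J$ is an equivalence. It follows that $\pi|_{\cV^f_J}:\cV^f_J\to C_J$ is one, and so is the first map in (\ref{eq:zigzag}).
\end{proof}

Let $\Sph^{2n-1}\subset\CC^n$ be the unit sphere. We call
$$
P_f=\{x\in\Sph^{2n-1}:y_i(x)\in[0,\infty)\text{ for all }i\}
$$
the \emph{Pham polyhedron} of $f$. For $f=\sum x_i^{p_i}$ it is a join of $n$ finite sets. The map $(t,x)\mapsto(\sqrt{t_j}\,x_j)_j$ is a continuous bijection from the compact space $|\cP^f|$ to $P_f$, and hence an equivariant homeomorphism. If all signs in Proposition~\ref{prop:model} are changed, $W$ becomes the open cone over the complement of $P_f$. Thus, equivariantly,
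\begin{equation}\label{eq:Pham}
|\cP^f|\cong P_f,\qquad \Sph^{2n-1}\setminus P_f\simeq f^{-1}(-1).
\end{equation}

We next compare the two cubes of groups.

\begin{definition}
An invertible polynomial is \emph{reversible} if each variable occurs in at most two monomials, and each monomial is either a power of one variable or a product of powers of two variables with coprime exponents.
\end{definition}

Since $\det E\neq0$, the monomials can be numbered so that $x_i$ occurs in $y_i$. A reversible polynomial then takes the form $f=\sum x_i^{p_i}x_{i^+}^{q_i}$, with $i\mapsto i^+$ as in Section~\ref{sect:poly} and $\gcd(p_i,q_i)=1$. If $i^+$ is not defined, we put $q_i=1$.

\begin{proposition}\label{prop:reversible}
For a reversible polynomial $f$, the polynomial $h=\sum z_i^{p_i}z_{i^+}^{q_{i^+}}$ is invertible, and there are group isomorphisms $\cB^f_J\cong\cP^h_J$ commuting with the projections. If $(f,S)$ is standard, then $\cB^f\cong\cP^f$ as $\hG_f$-cubes, and $V_f$ is $\hG_f$-homotopy equivalent to $P_f$.
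\end{proposition}

\begin{proof}
If $i^+$ is defined, then $\cB^f_{\{i\}}$ is a circle. By coprimality it is parametrized bijectively by $x_i=z_i^{q_i}$, $x_{i^+}=z_i^{-p_i}$ with $z_i\in\TT$. Otherwise it consists of the points $x_i=z_i$ with $z_i^{p_i}=1$.

A point of $\cB^f_J$ is a family of points of the groups $\cB^f_{\{i\}}$, $i\in J$, which agree in their common variables. The variable $x_{i^+}$ is common to $y_i$ and $y_{i^+}$, and there are no other coincidences. So the conditions of agreement are $z_i^{p_i}z_{i^+}^{q_{i^+}}=1$ for $i,i^+\in J$. Altogether we get exactly the equations of $\cP^h_J$. For $J=N$ their group of solutions is finite, so $h$ is invertible.

In the standard case $h=f$ and $z_i=x_i$. The isomorphism is then the projection onto the coordinates in $J$, which is $\hG_f$-equivariant. The last statement follows from Proposition~\ref{prop:model}, Lemma~\ref{lem:glue} and (\ref{eq:Pham}).
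\end{proof}

\section{Non-abelian Saito duality for Milnor fibres}\label{sect:main}
The main result of the paper is the following.

\begin{theorem}\label{thm:main}
For every standard pair $(f,S)$ one has an equivalence of $(G_\tf\rtimes S)$-cubes
$$
D\cV^f\simeq\cV^\tf.
$$
In particular, $|D\cV^f|$ is $(G_\tf\rtimes S)$-homotopy equivalent to $V_\tf$.
\end{theorem}

Without any assumption on the pair, the duality takes the following form.

\begin{theorem}\label{thm:general}
For every invertible polynomial $f$ and every group $S$ as in Section~\ref{sect:poly}, one has
$$
D\cV^f\cong\cP^\tf,\qquad D\cP^f\cong\cB^\tf\simeq\cV^\tf.
$$
In particular, $DD\cV^f\simeq\cV^f$, and $|D\cV^f|$ is equivariantly homeomorphic to the polyhedron $P_\tf$, whose complement in $\Sph^{2n-1}$ is equivariantly homotopy equivalent to $\tf^{-1}(-1)$.
\end{theorem}

Both proofs rest on an extension of the equality $G_f^*=G_\tf$ to partial symmetries.

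\begin{lemma}\label{lem:dual}
For $v(J)\subset I$ there is an isomorphism of compact groups
$$
D\big(G_f(I,J)\big)\cong G_\tf(\ol J,\ol I).
$$
These isomorphisms are compatible with the projections and with the action of $G_\tf\rtimes S$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Lemma~\ref{lem:dual} and (\ref{eq:vm}) give $D\cB^f\cong\cP^\tf$ and $D\cP^f\cong\cB^\tf$. By Proposition~\ref{prop:model}, $D\cV^f\cong D\cB^f$ and $\cB^\tf\simeq\cV^\tf$. Together with (\ref{eq:Pham}) this proves Theorem~\ref{thm:general}. For a standard pair, Proposition~\ref{prop:reversible} applied to $\tf$ gives
$$
D\cV^f\cong\cP^\tf\cong\cB^\tf\simeq\cV^\tf.
$$
The statement about the realization follows from Lemma~\ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
The group $G_f$ acts freely on $G_f(N,J)$, and the monomials $y_i$, $i\in\ol J$, identify the quotient with $\TT^{\ol J}$. Hence $EG_f\times_{G_f}G_f(N,J)$ is connected, with fundamental group $\ZZ^{\ol J}$.

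The monomials $y_i$, $i\in J$, do not involve the variables in $\ol I$. So $G_f(N,J)\to G_f(I,J)$ is a $G_f$-equivariant principal $\TT^{\ol I}$-bundle. It induces a principal $\TT^{\ol I}$-bundle of the Borel constructions, whose homotopy exact sequence ends with
$$
\ZZ^{\ol I}\longrightarrow\ZZ^{\ol J}\longrightarrow\pi_1\big(EG_f\times_{G_f}G_f(I,J)\big)\longrightarrow1.
$$
When $x_j$ goes once around the circle, $y_i$ goes around it $E_{ij}$ times. Thus the first map is the restriction of $E$, and
$$
H_1^{G_f}\big(G_f(I,J)\big)=\ZZ^{\ol J}/E\ZZ^{\ol I}.
$$
A character of this group is a point $\xi\in\TT^{\ol J}$ with $\prod_i\xi_i^{E_{ij}}=1$ for all $j\in\ol I$. These are the equations of $G_\tf(\ol J,\ol I)$.

A projection $G_f(I,J)\to G_f(I',J')$ is covered by the inclusion $G_f(N,J)\subset G_f(N,J')$. On homology it is therefore induced by the inclusion $\ZZ^{\ol J}\subset\ZZ^{\ol{J'}}$, and on characters it forgets coordinates. For $I'=J'=\emptyset$ this shows that the homomorphism from $D(pt)=G_\tf$ is the projection, so the $G_\tf$-actions agree. Finally, $(\rho,\sigma,\kappa)$ permutes the basis vectors of $\ZZ^n$ by $\rho$ and changes their signs if $\kappa=c$. On characters this is the given action on the variables $\xi_i$.
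\end{proof}

We now turn to the converse of Theorem~\ref{thm:main}, taking $S$ trivial. We say that an invertible polynomial $g$ in $n$ variables is \emph{dual} to $f$ if $D\cV^f\simeq\cV^g$ for some isomorphism $G_f^*\cong G_g$ and some numbering of the monomials of $g$.

\begin{theorem}\label{thm:converse}
\textup{1)} An invertible polynomial has a dual if and only if it is reversible.

\textup{2)} Let $f$ and $g$ be sums of chains and loops with all $p_i\ge2$. Then $g$ is dual to $f$ if and only if $g=\tf$ up to a renumbering of the variables.
\end{theorem}

\begin{proof}
If $f$ is reversible and $h$ is as in Proposition~\ref{prop:reversible}, then $D\cV^f\cong D\cB^f\cong D\cP^h\simeq\cV^{\widetilde h}$. So $\widetilde h$ is dual to $f$.

Conversely, let $g$ be dual to $f$ and put $h=\widetilde g$. Applying $D$ to $D\cV^f\simeq\cV^g$ and using Theorem~\ref{thm:general}, we get group isomorphisms
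\begin{equation}\label{eq:iso}
\cB^f_J\cong\cP^h_J
\end{equation}
commuting with the projections.

1) The group $\cP^h_{\{i\}}$ is finite or a circle. The group $\cB^f_{\{i\}}$ has dimension $|v(\{i\})|-1$, and the number of its components is the greatest common divisor of the exponents in $y_i$. This gives the condition on the monomials.

Comparing dimensions in (\ref{eq:iso}), we see that exactly $2|J|-|v(J)|$ monomials of $h$ involve only variables from $J$. Let $K\subset N$ have three elements. By inclusion--exclusion, the number of monomials of $h$ whose set of variables is exactly $K$ equals
$$
\sum_{J\subset K}(-1)^{3-|J|}\big(2|J|-|v(J)|\big)=-\Big|\bigcap_{i\in K}v(\{i\})\Big|.
$$
This number is non-negative. Hence no variable occurs in three monomials of $f$.

2) One direction is Theorem~\ref{thm:main}. For the other, (\ref{eq:iso}) and Proposition~\ref{prop:reversible} give $\cP^f\cong\cP^h$. So we have to recover $f$ from the cube of groups $\cP^f$. The character group $M_I$ of $\cP^f_I$ is the quotient of $\ZZ^I$ by the exponent vectors of the monomials in the variables from $I$. The group $M_{\{i\}}$ has order $p$ if $x_i^p$ is a monomial of $f$, and is infinite cyclic if $f$ contains no power of $x_i$. This determines the monomials in one variable.

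The kernel $L$ of $M_{\{i\}}\oplus M_{\{j\}}\to M_{\{i,j\}}$ is freely generated by the exponent vectors of the monomials involving exactly $x_i$ and $x_j$. Its rank is therefore their number. If there is one such monomial $x_i^px_j$, then the projections of $L$ have index $p$ in $M_{\{i\}}$ and index $1$ in $M_{\{j\}}$. This determines the monomial.

If there are two, they form a loop $x_i^px_j+x_j^qx_i$, and
$$
L=\{(a,b)\in\ZZ^2:a\equiv pb \bmod d\},\qquad d=pq-1.
$$
The generators of $M_{\{i\}}$ and $M_{\{j\}}$ are known up to sign. So the exponents $p',q'$ of the corresponding loop of $h$ satisfy $p'q'-1=d$ and $p'\equiv\pm p\bmod d$. Both $p$ and $p'$ divide $d+1$ and lie between $2$ and $(d+1)/2$. If $p\neq p'$, then $p+p'=d$, and hence $\{p,p'\}=\{(d-1)/2,(d+1)/2\}$. Then $(d-1)/2$ is at least $2$ and divides $2$, so $d=5$. In this case $\{p,q\}=\{p',q'\}=\{2,3\}$, and the two loops differ by the exchange of $x_i$ and $x_j$.
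\end{proof}

\section{Euler characteristics and the condition PC}\label{sect:Euler}
In this section $(f,S)$ is standard and $\kappa=1$ for all elements of $S$. An element of the Burnside ring $A(\Gamma)$ of a finite group $\Gamma$ is determined by its \emph{marks}, that is, by the numbers of fixed points of the subgroups $K\subset\Gamma$; see \cite{tD}. The equivariant Euler characteristic $\chi^\Gamma(Z)$ has the marks $\chi(Z^K)$, taken with compact supports, and $\ol\chi^\Gamma=\chi^\Gamma-1$. For complex varieties and for compact polyhedra these marks are the usual, homotopy invariant, Euler characteristics.

The additive map $D^\rtimes$ of \cite[Section~3]{EG} is defined on the span of the classes $[G\rtimes S/H\rtimes T]$ by
$$
D^\rtimes[G\rtimes S/H\rtimes T]=[G^*\rtimes S/\widetilde H\rtimes T].
$$
For $I\subset N$, let $u_I=\chi^{S^I}(\RR^I)\in A(S^I)$, and let $u=u_N$. We also regard these as classes of sets with a trivial action of the diagonal group. The mark of $u_I$ at $T$ is $(-1)^{\dim(\RR^I)^T}$. Hence $u_I^2=1$, the restriction of $u$ to $S^I$ is $u_Iu_{\ol I}$, and PC says that $u=(-1)^n$.

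\begin{corollary}\label{cor:Euler}
One has $\ol\chi^{\hG_f}(V_f)=u\cdot D^\rtimes\,\ol\chi^{\hG_\tf}(V_\tf)$. If $f$ is quasihomogeneous with positive weights and has an isolated critical point at the origin, then \textup{(\ref{eq:EG})} holds if and only if $S$ satisfies PC.
\end{corollary}

\begin{proof}
Let $X$ be a $(G\rtimes S)$-cube of compact Lie groups as above. Its realization is the disjoint union of the products of the $X_I$ with the open simplices. The open simplex has the class $-u_I$. Therefore
\begin{equation}\label{eq:chi}
\ol\chi^{G\rtimes S}(|X|)=-\sum_{[I]\in2^N/S}\Ind_{G\rtimes S^I}^{G\rtimes S}\big(u_I\cdot\chi^{G\rtimes S^I}(X_I)\big),
\end{equation}
where the term $I=\emptyset$ accounts for the reduction. We apply this to $\cP^f$ and to $D\cP^f\cong\cP^\tf$, whose realizations are equivalent to $V_f$ and $V_\tf$.

Call $I$ \emph{closed} if there is no $i\in I$ with $i^+\in\ol I$. Suppose that $I$ is not closed. Define $\theta\in\QQ^I$ as follows. If the sequence $i,i^+,i^{++},\dots$ never meets $\ol I$, let $\theta_i=0$. Otherwise let $\theta_i=1$ if $i^+\in\ol I$, and $\theta_i=-\theta_{i^+}/p_i$ if $i^+\in I$. This vector is non-zero and $S^I$-invariant, and $(E\theta)_i=0$ for $i\in m(I)$. It is thus tangent to a circle subgroup of $\cP^f_I$ whose translations commute with $G_f\rtimes S^I$. All fixed point sets in $\cP^f_I$ carry a free action of this circle, so $I$ contributes zero to (\ref{eq:chi}). The set $\ol I$ is then not closed for $\tf$, and it contributes zero on the dual side.

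If $I$ is closed, then $m(I)=I$ and $\cP^f_I$ is finite. Its quotient by $G_f$ is connected, by the proof of Lemma~\ref{lem:dual}. Hence $\cP^f_I=G_f/H_I$ for an $S^I$-invariant subgroup $H_I$, and $(D\cP^f)_{\ol I}=G_\tf/\widetilde H_I$ by (\ref{eq:orbit}). Summing over the orbits of closed sets, we get
\begin{align*}
\ol\chi^{\hG_f}(V_f)&=-\sum_{[I]}\Ind\big(u_I\cdot[G_f\rtimes S^I/H_I\rtimes S^I]\big),\\
\ol\chi^{\hG_\tf}(V_\tf)&=-\sum_{[I]}\Ind\big(u_{\ol I}\cdot[G_\tf\rtimes S^I/\widetilde H_I\rtimes S^I]\big).
\end{align*}
One has $[S^I/T]\cdot[G\rtimes S^I/H\rtimes S^I]=[G\rtimes S^I/H\rtimes T]$. So $D^\rtimes$ takes the second sum to the first one with $u_{\ol I}$ in place of $u_I$. Multiplication by $u$ commutes with induction and turns $u_{\ol I}$ into $u_I$. This proves the formula.

Equation (\ref{eq:EG}) is now equivalent to $(u-(-1)^n)\,\ol\chi^{\hG_f}(V_f)=0$. Let $K=G_f\rtimes T$ with $T\subset S$. Under the additional assumption, the restriction of $f$ to $(\CC^n)^K$ has an isolated critical point as well. The mark of $\ol\chi^{\hG_f}(V_f)$ at $K$ is its Milnor number up to sign, or $-1$ if $(\CC^n)^K=0$. This is non-zero. So (\ref{eq:EG}) forces the mark of $u$ at each $T$ to be $(-1)^n$.
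\end{proof}

\section{Duality for real Milnor fibres}\label{sect:real}
Let $f$ again be an arbitrary invertible polynomial. Let $\FF$ be the field with two elements and let $\Lambda=\ZZ[1/2]$. For $\eps\in\FF^n$ consider the real Milnor fibre
$$
R(f,\eps)=\Big\{x\in\RR^n:\sum_i(-1)^{\eps_i}y_i(x)=-1\Big\}.
$$
The group $K_f=\{a\in\FF^n:Ea=0\}$ of real diagonal symmetries acts on it. For a $\Lambda[K_f]$-module $M$ and $\delta\in\FF^n$, let $M^\delta$ be the summand on which $a$ acts by $(-1)^{\delta\cdot a}$. We use reduced homology, with $\widetilde H_{-1}(\emptyset;\Lambda)=\Lambda$.

\begin{theorem}\label{thm:real}
For all $\eps,\delta\in\FF^n$ and all $k$ there is an isomorphism
$$
\widetilde H_k\big(R(f,\eps);\Lambda\big)^\delta\cong\widetilde H_k\big(R(\tf,\delta);\Lambda\big)^\eps.
$$
It commutes with all permutation symmetries $(\rho,\sigma)$ such that $\rho\eps=\eps$ and $\sigma\delta=\delta$.
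\end{theorem}

\begin{proof}
Let $\eps'=\eps+(1,\dots,1)$. We apply Proposition~\ref{prop:model}, with signs, to $f$ and to $\tf$ and pass to the fixed points of $c$. As in (\ref{eq:Pham}), this gives equivariant homotopy equivalences
$$
R(f,\eps)\simeq|X|,\qquad R(\tf,\delta)\simeq\Sph^{n-1}\setminus|Y|,
$$
where $X$ and $Y$ are the cubes of finite sets
\begin{align*}
X_J&=\{s\in\FF^{v(J)}:(Es)_i=\eps'_i\text{ for }i\in J\},\\
Y_{\ol J}&=\{t\in\FF^{\ol J}:(E^Tt)_j=\delta_j\text{ for }j\notin v(J)\}.
\end{align*}
For $s\in X_J$ and $t\in Y_{\ol J}$, extend $s$ and $t$ to vectors in $\FF^n$ and put
$$
\phi(s,t)=(-1)^{t\cdot Es+\delta\cdot s+\eps'\cdot t}.
$$
The equations of $X_J$ and $Y_{\ol J}$ show that this does not depend on the extensions. Consequently the maps of the two cubes are adjoint with respect to $\phi$. Moreover,
\begin{equation}\label{eq:char}
\phi(s+a,t+b)=(-1)^{\delta\cdot a+\eps'\cdot b}\phi(s,t)\qquad(a\in K_f,\ b\in K_\tf).
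\end{equation}

We claim that $\phi$ is a perfect pairing between $\Lambda[X_J]^\delta$ and $\Lambda[Y_{\ol J}]^{\eps'}$. Suppose first that $Y_{\ol J}$ is empty. Then its linear equations are inconsistent, so there is a vector $a$ supported outside $v(J)$ with $Ea=0$ and $\delta\cdot a=1$. It acts trivially on $X_J$, and hence $\Lambda[X_J]^\delta=0$. The case $X_J=\emptyset$ is symmetric.

Now let both sets be non-empty, and let $\Phi$ be the matrix $(\phi(s,t))$. For $s,s'\in X_J$, extend $s+s'$ to $a\in\FF^n$. Then
$$
(\Phi\Phi^T)_{ss'}=\sum_{t\in Y_{\ol J}}(-1)^{t\cdot Ea+\delta\cdot a}.
$$
The direction of the affine space $Y_{\ol J}$ is the annihilator of the columns of $E$ with indices outside $v(J)$. The sum therefore vanishes unless $Ea$ lies in the span of these columns, that is, unless the extension $a$ can be chosen in $K_f$. In that case it equals $(-1)^{\delta\cdot a}|Y_{\ol J}|$. Thus $\Phi\Phi^T$ is a power of $2$ times the projector onto $\Lambda[X_J]^\delta$. In the same way, $\Phi^T\Phi$ is a power of $2$ times the projector onto $\Lambda[Y_{\ol J}]^{\eps'}$. Together with (\ref{eq:char}) this proves the claim.

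Let $e_J\in\bigwedge^{|J|}\ZZ^n$ be the exterior product of the basis vectors from $J$. The augmented cellular chain complex of $|X|$ has $\bigoplus_{|J|=k+1}\Lambda[X_J]e_J$ in degree $k$, and similarly for $|Y|$. Pair $se_J$ with $te_{\ol J}$ to $\phi(s,t)\,e_J\wedge e_{\ol J}$, and let terms with non-complementary indices pair to zero. The two differentials are adjoint up to a sign depending only on the degree. By the claim,
$$
\widetilde H_k(|X|;\Lambda)^\delta\cong\widetilde H^{n-k-2}(|Y|;\Lambda)^{\eps'}\otimes\textstyle\bigwedge^n\ZZ^n.
$$
Alexander duality identifies $\widetilde H^{n-k-2}(|Y|)$ with $\widetilde H_k(\Sph^{n-1}\setminus|Y|)$, twisted by the orientation character of the sphere. On $K_\tf$ this character is $b\mapsto(-1)^{\sum b_i}$, so it turns $\eps'$ into $\eps$. On permutations it is the sign of $\rho$, which cancels the factor $\bigwedge^n\ZZ^n$.
\end{proof}

Summing over all $\eps$ and $\delta$, and using that $E$ and $E^T$ have the same rank over $\FF$, we obtain the following statement about reduced Betti numbers.

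\begin{corollary}
For each $k$ one has $\sum_\eps\widetilde b_k(R(f,\eps))=\sum_\delta\widetilde b_k(R(\tf,\delta))$. If $\det E$ is odd, then $V_f\cap\RR^n$ and $V_\tf\cap\RR^n$ have the same Betti numbers.
\end{corollary}

In the second case all choices of signs are equivalent under sign changes of the variables.

\begin{remark}
If all exponents are even, Theorem~\ref{thm:real} reduces to Dowker's theorem \cite{Do} for the relation $E_{ij}=0$ between the supports of $\eps$ and $\delta$. For hypersurfaces obtained by patchworking, a relation between signs of coefficients and divisor classes on the mirror was found by D.~Matessi and A.~Renaudineau \cite{MR}.
\end{remark}

\section{Examples and the role of the cover}\label{sect:examples}

\begin{example}\label{ex:loop}
Let $f=x_1^px_2+x_2^qx_1$ with $p,q\ge2$, and let $G=G_f$, a cyclic group of order $d=pq-1$. The two members of the cover are equivalent to circles, and their intersection is equivalent to $G$. Thus $V_f$ is equivalent to two circles joined by $d$ arcs. The duality replaces each circle by its dual circle, while the $d$ arcs of $V_\tf$ come from $D(pt)=G^*$.

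The circles are invisible in $\ol\chi^G(V_f)=-[G/G]-[G/\{e\}]$, which depends only on $d$. For instance, the loops with $(p,q)=(2,6)$ and $(3,4)$ have Saito dual Euler characteristics. By Theorem~\ref{thm:converse} they are not dual in the sense of Section~\ref{sect:main}.
\end{example}

\begin{example}
Let $f=x_1^2x_2+x_2^2x_1$, so that $\tf=f$, and let $S=\{1,c\}$. Theorem~\ref{thm:main} applies to the group $\Gamma=\ZZ_3\rtimes S$. One has $\chi(V_f)=-3$, and the real part of $V_f$ consists of three open intervals. Hence
\begin{align*}
\ol\chi^\Gamma(V_f)&=-[\Gamma/\Gamma]-3[\Gamma/S]+[\Gamma/\{e\}],\\
D^\rtimes\ol\chi^\Gamma(V_\tf)&=-[\Gamma/S]-3[\Gamma/\Gamma]+[\Gamma/\ZZ_3].
\end{align*}
The marks at $\Gamma$ are $-1$ and $-3$, so these elements do not differ by a unit. The reason is that $c$ reflects the two circles of Example~\ref{ex:loop}, which now contribute to the Euler characteristic.
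\end{example}

Finally we show that Theorem~\ref{thm:main} has no counterpart for $G$-spaces without a cover, even for trivial $S$.

\begin{proposition}\label{prop:nogo}
Let $G$ be cyclic of order $10$. There is no map from $G$-homotopy types to $G^*$-homotopy types which sends $V_f$ to $V_\tf$ for every chain $f$ and every isomorphism $G\cong G_f$.
\end{proposition}

\begin{proof}
Consider a chain $g=x_1^px_2+x_2^q$. The group $G_g$ is generated by the element $\gamma$ with first coordinate $e^{2\pi i/pq}$. Let $H$ be its subgroup of order $p$. The polyhedron $P_g$ consists of a circle, of the orbit $G_g/H$, and of $pq$ arcs which join the points of a $G_g$-orbit on the circle to their images in $G_g/H$. The arcs form $q$ disjoint stars, and contracting them is an equivariant homotopy equivalence. So $V_g$ is equivalent to the graph with the vertices $G_g/H$ and with one edge from $aH$ to $a\gamma H$ for each $a\in G_g$.

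Let $f=x_1^5x_2+x_2^2$. Then $\gamma H$ is the only non-trivial coset. Hence the $G$-homotopy type of $V_f$ does not change when the isomorphism $G\cong G_f$ is composed with $a\mapsto a^3$.

The transpose is the chain with $(p,q)=(2,5)$. The quotient of its graph by the subgroup of order $2$ is a circle, on which the group of order $5$ acts by a faithful character $\lambda$. The above change of the isomorphism replaces $\lambda$ by $\lambda^2$ or $\lambda^3$. An equivariant map between the two circles has degree congruent to $\pm2$ modulo $5$, so it is not a homotopy equivalence. Thus the two $G^*$-homotopy types of $V_\tf$ are different.
\end{proof}

\end{document}
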